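\documentclass[12pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm,mathrsfs}
\newcommand{\RR}{\mathbb R}
\newcommand{\MM}{\mathbb M}
\newcommand{\Af}{\mathscr A}
\newcommand{\Sf}{\mathscr S}
\newcommand{\HH}{\mathscr H}
\newcommand{\Rg}{\mathfrak R}
\newcommand{\Fg}{\mathfrak F}
\newcommand{\Loc}{\mathsf{Loc}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Doplicher--Roberts reconstruction for locally covariant quantum field theories in curved spacetime}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In Minkowski space, the observables of a quantum field theory determine a compact gauge group and an algebra of charged Bose and Fermi fields. We show that this reconstruction is compatible with local covariance in every dimension $n\ge4$. The hypotheses are the timeslice axiom, local quasi-equivalence, and standard conditions on the Minkowski vacuum. The Doplicher--Roberts field algebra then extends, uniquely up to natural isomorphism, to a locally covariant theory on spin spacetimes with Cauchy surface $\RR^{n-1}$. This gives a net of field algebras on every globally hyperbolic spin spacetime. The proof uses spacetime deformation to turn distal localization of charged fields into sharp localization, and then to remove the gauge ambiguity in comparing different spacetimes. A central element of the gauge group, of order at most two, decides whether the spin structures are needed. Hilbert space representations of the field net are constructed in all simply connected spin spacetimes, and up to holonomy in the others.
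\end{abstract}

\section{Introduction}

Many of the fields used to write down a quantum field theory (QFT) cannot be measured. A spinor field changes sign under a full rotation, and a charged field changes under gauge transformations. In algebraic QFT only the observables are given, and one asks whether the other fields can be recovered from them. In Minkowski space they can, by the theorem of Doplicher and Roberts~\cite{DR}. This paper establishes a corresponding result in locally covariant QFT~\cite{BFV}, where a theory is specified on all spacetimes at once.

We first recall the Minkowski result. Let $O\mapsto R(O)$ be the net of observable von Neumann algebras in the vacuum representation. The localizable charges of Doplicher, Haag and Roberts (DHR)~\cite{DHR} are the representations that agree with the vacuum outside double cones. Under Haag duality and a technical condition, there are a compact group $G$ and a larger net $O\mapsto F(O)$ with $F(O)^G=R(O)$. The fields commute or anticommute at spacelike separation, and they create every DHR charge of finite statistics. The field net is unique, but the isomorphism between two versions of it is determined only up to a gauge transformation.

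Sectors on a fixed curved spacetime were analysed by Guido, Longo, Roberts and Verch~\cite{GLRV} and by Ruzzi~\cite{Ruz}. The closest work to ours is that of Brunetti and Ruzzi~\cite{BR1}, who showed that the categories of sectors depend functorially on the spacetime. They obtained a gauge group for each spacetime, but did not construct field algebras. Vasselli~\cite{Vas} explained why this step is not a formality: on a curved spacetime the functor needed for the reconstruction is not guaranteed to exist or to be unique, and one is led to gerbes of algebras. More recently, Benini, Carmona and Schenkel~\cite{BCS} have described sectors, and the action of isometries on them, by prefactorization algebras. Where charged fields, spin structures or gauge groups occur in general results on locally covariant theories~\cite{Ver,FewGauge,FewCM}, the functor of field algebras is part of the input. To our knowledge it has remained open whether the observables determine such a functor.

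There are two difficulties. A curved spacetime has no translations with which to move a charge, so it is not clear that charged fields exist in all small regions. Moreover, an embedding of spacetimes acts on the fields only up to a gauge transformation, and these ambiguities must be fixed consistently for all embeddings. This is sometimes impossible: the even part of the Dirac field does not see a spin structure, while the Dirac field does.

Our method comes from Fewster's work on the split property~\cite{Few}, which builds on the deformation arguments of~\cite{FNW,Ver}. There, local algebras are tracked through a short interpolation between two metrics. In~\cite[\S3.4]{Few} the two metrics are related by a spatial diffeomorphism, and the resulting inflation of space improves a distal split property to a sharp one. We use the same device for charged fields, arranging that the deformation does nothing in a prescribed region. That diffeomorphisms can move charges is familiar from chiral conformal theories; see~\cite{DFK}. To fix the gauge ambiguities, we join each germ of a metric to flat space at infinity and compare the different ways of doing so. This part is an elementary relative of Haefliger's connectivity theorem for classifying spaces of foliations~\cite{Hae}.

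Section~\ref{sec:prelim} states the assumptions and develops the deformation argument. Section~\ref{sec:main} proves the reconstruction theorem (Theorem~\ref{thm:main}) for spacetimes with Cauchy surface $\RR^{n-1}$ and describes some consequences. Section~\ref{sec:general} treats arbitrary spin spacetimes. There the result is a net of field algebras together with its representations; we do not claim a global field algebra whose fixed points are the given global algebra of observables.

\section{Preliminaries}\label{sec:prelim}

\subsection{Elementary spacetimes and spin structures}

Fix $n\ge4$. The objects of $\Loc$ are oriented, time-oriented, globally hyperbolic spacetimes of dimension $n$. Its morphisms are isometric embeddings that preserve both orientations and have causally convex image. A morphism is \emph{Cauchy} if its image contains a Cauchy surface. All Cauchy surfaces below are smooth and spacelike. We write $J(K)=J^+(K)\cup J^-(K)$, and $D(S)$ for the domain of dependence of $S$.

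We use two results of Bernal and S\'anchez~\cite[Thms 1.1, 1.2]{BS}. Every compact, acausal, spacelike hypersurface with boundary lies in a Cauchy surface. Every Cauchy surface $\Sigma$ is the leaf $t=0$ of a splitting $\RR\times\Sigma$ whose leaves $\Sigma_t$ are Cauchy surfaces.

A spacetime is \emph{elementary} if its Cauchy surfaces are diffeomorphic to $\RR^{n-1}$. A \emph{region} is a causally convex open subset that is an elementary spacetime. A \emph{disc} in a Cauchy surface is the interior of a smoothly embedded closed $(n-1)$-ball. The sets $D(S)$, with $S$ a disc, are regions and form a base of the topology. By the disc theorem~\cite[Ch.~8]{Hir}, a Cauchy surface of an elementary spacetime can be identified with $\RR^{n-1}$ so as to extend any given orientation-preserving parametrization of a closed disc by the unit ball. We write $B(r)$ for the open ball of radius $r$ about the origin, and $S^\delta$ for the open $\delta$-neighbourhood of $S\subset\RR^{n-1}$.

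A \emph{spin structure} is a double cover of the bundle of oriented linear frames that is nontrivial on each fibre. This is equivalent to the usual definition and does not involve the metric. The fibres of the cover are simply connected. A morphism of spin spacetimes is a $\Loc$-morphism together with a lift to these covers. Minkowski space, with its standard spin structure where appropriate, is denoted $\MM=(\RR^n,\eta)$.

\subsection{Locally covariant quantum field theory}

Let $\Af$ be a functor from $\Loc$ to unital $C^*$-algebras with injective morphisms. For a causally convex open set $O\subset M$, let $\Af(M;O)$ be the image of $\Af(O)$ in $\Af(M)$. We make the following assumptions, which are those of~\cite{BFV,Few}.
\begin{itemize}
\item \emph{Causality and timeslice.} Algebras of causally disjoint sets commute, and Cauchy morphisms are mapped to isomorphisms.
\item \emph{States.} Each $\Af(M)$ has a nonempty convex set of states $\Sf(M)$. These sets are stable under pull-back and under the operations $\omega\mapsto\omega(b^*\,\cdot\,b)/\omega(b^*b)$.
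\item \emph{Local quasi-equivalence.} The GNS representations $\pi_\omega$, $\omega\in\Sf(M)$, are quasi-equivalent on $\Af(M;O)$ whenever $O$ is relatively compact.
\end{itemize}
Thus $R(O)=\pi_\omega(\Af(M;O))''$ is independent of $\omega$ for relatively compact $O$. For elementary $M$, let $\Rg(M)$ be the directed union of these \emph{local algebras}.

If $\phi:M\to N$ is a morphism and $\omega\in\Sf(N)$, the vector states of $\pi_\omega\circ\Af(\phi)$ are norm limits of states in $\Sf(M)$. Hence $\Af(\phi)$ extends to normal isomorphisms $R(O)\to R(\phi(O))$. So $\Rg$ is a functor on elementary spacetimes, and it inherits causality and the timeslice property. For a region $O\subset M$ we regard $\Rg(O)$ as a subalgebra of $\Rg(M)$.

Let $S$ be a connected, relatively compact open subset of a Cauchy surface. By timeslice, $\Af(M;D(S))=\Af(M;O)$ for any relatively compact causally convex neighbourhood $O$ of $S$ in $D(S)$, and we put $R(S)=R(O)$. Then $S\subset D(T)$ implies $R(S)\subset R(T)$.

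The remaining assumptions concern Minkowski space only. We suppose that $\Sf(\MM)$ contains a state, called the vacuum, whose GNS representation is irreducible, acts on a separable Hilbert space, and has these properties.
\begin{itemize}
\item[(V1)] \emph{Haag duality.} For a double cone $O$, the commutant $R(O)'$ is generated by the algebras of double cones spacelike to $O$.
\item[(V2)] \emph{Property B.} For double cones with $\overline O\subset O_1$, every nonzero projection in $R(O)$ is the range projection of an isometry in $R(O_1)$.
\item[(V3)] \emph{Additivity.} If the closure of a ball $B$ in the hyperplane $t=0$ is covered by open balls $B_i$ in that hyperplane, then $R(B)\subset\bigvee_iR(B_i)$.
\end{itemize}

Suppose a compact group $G$ acts on a unital $*$-algebra. Fix a unitary matrix representation $\xi$ in each irreducible class. A \emph{multiplet of type $\xi$} is a family $\psi=(\psi_1,\dots,\psi_d)$, where $d=\dim\xi$, such that
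\[
\psi_i^*\psi_j=\delta_{ij}1,\qquad \sum_i\psi_i\psi_i^*=1,\qquad g\cdot\psi_j=\sum_i\psi_i\,\xi_{ij}(g).
\]
It induces the endomorphism $\rho_\psi(a)=\sum_i\psi_ia\psi_i^*$ of the fixed point algebra, and $\psi_ia=\rho_\psi(a)\psi_i$.

\begin{theorem}[Doplicher and Roberts {\cite[\S3]{DR}}]\label{thm:DR}
There are a compact group $G$, a central element $k\in G$ with $k^2=1$, and a net of von Neumann algebras $F(O)$ on the double cones of $\MM$, with the following properties. The Hilbert space of the net carries a faithful, strongly continuous unitary representation of $G$ and a faithful, locally normal representation of $\Rg(\MM)$.
\begin{itemize}
\item[(a)] Each $F(O)$ is $G$-invariant, and $F(O)^G=R(O)$.
\item[(b)] \emph{Normal commutation relations} hold: if $x_1,x_2$ belong to the algebras of spacelike separated regions and $k\cdot x_i=(-1)^{\epsilon_i}x_i$, then $x_1x_2=(-1)^{\epsilon_1\epsilon_2}x_2x_1$.
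\item[(c)] Each $F(O)$ contains multiplets of every type. Their endomorphisms are irreducible and represent all DHR sectors of finite statistics.
\end{itemize}
\end{theorem}

The pair $(G,k)$ is fixed from now on, and $Z$ denotes the centre of $G$. An element is \emph{$G$-finite} if it lies in a finite-dimensional invariant subspace on which $G$ acts continuously. Let $\Fg_0$ be the algebra of $G$-finite elements of $\bigcup_OF(O)$. We work with such algebras until Section~\ref{sec:applications}, where completions are restored.

\subsection{Spacetime deformation}

The following is the deformation argument of~\cite{Few}, with a uniform bound on the loss of localization and with control over a region where nothing is changed.

\begin{lemma}\label{lem:deform}
Let $M_1,M_2$ be elementary, with Cauchy surfaces $\Sigma_1,\Sigma_2$, each identified with $\RR^{n-1}$ by an orientation-preserving diffeomorphism. For every $\delta>0$ there is an isomorphism $\nu:\Rg(M_1)\to\Rg(M_2)$, induced by a chain of Cauchy morphisms, such that
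\begin{equation}\label{eq:deform}
\nu(R_1(S))\subset R_2(S^\delta),\qquad \nu^{-1}(R_2(S))\subset R_1(S^\delta)
\end{equation}
for all bounded connected open sets $S$.

Suppose also that $S_0$ is a disc and that, near $\overline{S_0^\delta}$, the identification of $\Sigma_1$ with $\Sigma_2$ comes from a time-orientation preserving isometry of spacetime neighbourhoods. Then $\nu$ can be chosen to agree on $R_1(S_0)$ with the map induced by that isometry.
\end{lemma}

\begin{proof}
Normal geodesics identify neighbourhoods of $\Sigma_1$ and $\Sigma_2$ with a common neighbourhood $U$ of $\{0\}\times\RR^{n-1}$, on which the metrics are $g_i=dt^2-h_{i,t}$. After shrinking $U$ there is a continuous $c>0$ on $\RR^{n-1}$ with $|v|^2\le c(y)^2h_{i,t}(v,v)$ at each $(t,y)\in U$. Under the additional hypothesis we may also suppose that $g_1=g_2$ over $S_0^\delta$. A partition of unity gives a smooth $\tau>0$ on $\RR^{n-1}$ with
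\[
\{|t|\le\tau\}\subset U,\qquad c\,|d\tau|\le\tfrac12,\qquad c\,\tau\le\delta/4 .
\]
On the slab $Y=\{|t|<\tau\}$, put $s=t/\tau$ and
\[
g=dt^2-(1-\chi(s))h_{1,t}-\chi(s)h_{2,t},
\]
where $\chi$ is smooth, $0\le\chi\le1$, $\chi=0$ for $s\le-1/3$ and $\chi=1$ for $s\ge1/3$.

A causal curve in $Y$, for any of the three metrics, obeys $|dy/dt|\le c$. Hence $ds/dt\ge1/(2\tau)$ and
\begin{equation}\label{eq:speed}
|dy/ds|\le\delta/2 .
\end{equation}
So $s$ takes each value in $(-1,1)$ exactly once on every inextendible causal curve, and $Y$ is elementary for each metric. Every passage through $Y$ of an inextendible causal curve of $M_i$ crosses $\Sigma_i$. There is only one such crossing, so $(Y,g_i)$ is causally convex in $M_i$. With $P=\{s<-1/3\}$ and $F=\{s>1/3\}$ we obtain Cauchy morphisms
\[
M_1\longleftarrow P\longrightarrow(Y,g)\longleftarrow F\longrightarrow M_2 ,
\]
and these define $\nu$.

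Write $[T]_a$ for the part of the surface $s=a$ lying over $T$. By~\eqref{eq:speed},
\[
[S]_0\subset D\big([S^{\delta/4}]_{-1/2}\big),\quad
[S^{\delta/4}]_{-1/2}\subset D\big([S^{3\delta/4}]_{1/2}\big),\quad
[S^{3\delta/4}]_{1/2}\subset D\big([S^{\delta}]_0\big),
\]
for $g_1$, $g$ and $g_2$ respectively. This gives the first inclusion in~\eqref{eq:deform}, and the second is symmetric.

For the last claim, let $V$ be the domain of dependence of $[S_0^\delta]_0$ in $(Y,g_1)$. It lies over $S_0^\delta$, where the three metrics agree. It is therefore also the domain of dependence for $g$ and $g_2$, and is a region in each of $M_1$, $(Y,g)$ and $M_2$. Since $V$ contains $[S_0^{\delta/4}]_{\pm1/2}$, every element of $R(S_0)\subset\Rg(V)$ comes both from a subspacetime of $V\cap P$ and from one of $V\cap F$. By functoriality, $\nu$ takes its image in $\Rg(M_1)$ to its image in $\Rg(M_2)$.
\end{proof}

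\subsection{Supports}

\begin{definition}\label{def:ext}
Let $M$ be elementary. An \emph{extension} of $\Rg(M)$ is a unital $*$-algebra $\Fg$ with an action of $G$, in which every element is $G$-finite and $\Fg^G=\Rg(M)$. It must admit a faithful representation by bounded operators that is normal on each local algebra, and in which a strongly continuous unitary representation of $G$ implements the action.

The \emph{support} $\sigma(x)$ of $x\in\Fg$ is the set of points of $M$ having no neighbourhood $O$ such that $x$ commutes with $R(O)$. For a Cauchy surface $\Sigma$, put $\sigma_\Sigma(x)=\sigma(x)\cap\Sigma$. We say that $x$ is \emph{localized in} an open set $O$ if $\sigma(x)\subset J(K)$ for some compact $K\subset O$.
\end{definition}

Supports are closed and are unchanged by adjoints and by the action of $G$. The support of a sum or product lies in the union of the supports. The support of a multiplet means the union of the supports of its components. Note that $\Rg(M)$, with the trivial action, is itself an extension.

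\begin{lemma}\label{lem:support}
Let $x$ belong to an extension of $\Rg(M)$, and let $S$ be a disc in a Cauchy surface $\Sigma$.
\begin{itemize}
\item[(a)] If discs $S_i\subset\Sigma$ cover $\overline S$, then $R(S)\subset\bigvee_iR(S_i)$. Hence $x$ commutes with $R(S)$ whenever $\overline S\cap\sigma(x)=\emptyset$.
\item[(b)] $\sigma(x)\subset J(\sigma_\Sigma(x))$. In particular, $x$ is localized in $D(S)$ if and only if $\sigma_\Sigma(x)\subset S$.
\item[(c)] Use the map $\nu$ of Lemma~\ref{lem:deform} to regard an extension of $\Rg(M_1)$ as one of $\Rg(M_2)$. Then every point of $\sigma_{\Sigma_2}(x)$ is within distance $\delta$ of $\sigma_{\Sigma_1}(x)$.
\item[(d)] If $x\in\Rg(M)$ and $\sigma_\Sigma(x)\subset S$, then $x\in R(S)$.
\item[(e)] An element of $\Rg(M)$ is localized in a region $O$ if and only if it belongs to $\Rg(O)$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Identify $\Sigma$ with $\RR^{n-1}$ so that $S=B(1)$. For small $\delta$, the closure of $B(1+\delta)$ is covered by finitely many balls $B_j$ such that each $B_j^\delta$ lies in some $S_i$. Apply Lemma~\ref{lem:deform} with $M_2=\MM$. By (V3),
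\[
\nu(R(S))\subset R(B(1+\delta))\subset\bigvee_jR(B_j),
\]
and $\nu^{-1}$ maps each $R(B_j)$ into some $R(S_i)$. The second claim follows from local normality.

(b) Let $q\in\sigma(x)$ lie to the future of $\Sigma=\Sigma_0$; the other case is similar. Let $p$ minimize $t$ on the compact set $\sigma(x)\cap J^-(q)\cap\{t\ge0\}$, and suppose $t(p)>0$. For $t'$ slightly smaller than $t(p)$, the set $J^-(p)\cap\Sigma_{t'}$ is a closed disc, parametrized by the past-directed causal geodesics from $p$. It misses $\sigma(x)$, and so does the closure of a slightly larger disc $T$. By (a), $x$ commutes with $R(T)$. As $p\in D(T)$, this contradicts $p\in\sigma(x)$. Thus $p\in\sigma_\Sigma(x)$.

(c) Suppose $y$ has distance greater than $\delta$ from $\sigma_{\Sigma_1}(x)$, and let $T$ be a sufficiently small ball about $y$. By (a), $x$ commutes with $R_1(T^\delta)$, which contains $\nu^{-1}(R_2(T))$.

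(d) First let $M=\MM$, and let $S$ be a ball at $t=0$. By (b), the closure of any double cone spacelike to $D(S)$ misses $\sigma(x)$. By (a), $x$ commutes with the algebra of that double cone, so (V1) gives $x\in R(S)$. In general, arrange that $S=B(1)$ and $\sigma_\Sigma(x)\subset B(1-3\delta)$, and deform to $\MM$. By (c) and the case just treated, $\nu(x)\in R(B(1-\delta))$. Hence $x\in R(S)$.

(e) Elements of $\Rg(O)$ are localized in $O$ by causality. Conversely, let $\sigma(x)\subset J(K)$ with $K\subset O$ compact. Choose a disc $S$ in a Cauchy surface of $O$ with $K\subset D(S)$, and extend $\overline S$ to a Cauchy surface $\Sigma$ of $M$. Then $\sigma_\Sigma(x)\subset S$, and (d) applies.
\end{proof}

\section{Main Results}\label{sec:main}

\subsection{Field systems}

\begin{definition}
A \emph{field system} on an elementary spacetime $M$ is an extension $\Fg$ of $\Rg(M)$ that contains multiplets of every type localized in every nonempty open set. An isomorphism of field systems is a $G$-equivariant $*$-isomorphism that is the identity on $\Rg(M)$. For a region $O\subset M$, the \emph{restriction} $\Fg|_O$ consists of the elements localized in $O$.
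\end{definition}

By Theorem~\ref{thm:DR}, $\Fg_0$ is a field system on $\MM$.

\begin{remark}\label{rem:expand}
Two multiplets $\psi,\psi'$ of the same type satisfy $\psi'_i=u\psi_i$, where $u=\sum_i\psi'_i\psi_i^*$ is a unitary in $\Rg(M)$. Given one multiplet $\psi^\xi$ of each type, every $x\in\Fg$ has a unique finite expansion
\begin{equation}\label{eq:expand}
x=\sum_{\xi,i}a_{\xi,i}\,\psi^\xi_i,\qquad a_{\xi,i}\in\Rg(M).
\end{equation}
Indeed, $x$ is a sum of components of families $(x_i)$ that transform like some $\psi^\xi$, and $x_i=(\sum_jx_j\psi_j^{\xi*})\psi^\xi_i$. Schur orthogonality gives $a_{\xi,i}=\dim(\xi)\,E(x\psi_i^{\xi*})$, where $E$ is the average over $G$.

By Lemma~\ref{lem:support}(e), $\Fg|_O$ is a field system on $O$. It is therefore the span of the sets $\Rg(O)\psi^\xi_i$, for any choice of multiplets localized in $O$. In particular, restriction is transitive.
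\end{remark}

\begin{lemma}\label{lem:rigid}
Let $\Fg_1,\Fg_2$ be field systems on $M$, and let $O$ be a region. Every isomorphism $\beta:\Fg_1|_O\to\Fg_2|_O$ extends uniquely to an isomorphism $\Fg_1\to\Fg_2$.
\end{lemma}

\begin{proof}
Let $\psi$ be a multiplet in $\Fg_1|_O$. We first show that $\rho_\psi=\rho_{\beta(\psi)}$ on $\Rg(M)$. Choose a disc $S$ in a Cauchy surface of $O$ so that $\psi$ and $\beta(\psi)$ are localized in $D(S)$, and extend $\overline S$ to a Cauchy surface $\Sigma$ of $M$. The two endomorphisms agree on $\Rg(O)$, because $\beta$ is a homomorphism fixing $\Rg(O)$. Both are trivial on the algebras of small discs about points of $\Sigma\setminus\overline S$. By Lemma~\ref{lem:support}(d), both map each local algebra normally into a local algebra. Hence they coincide, by Lemma~\ref{lem:support}(a).

Now choose multiplets $\psi^\xi$ in $\Fg_1|_O$. Any extension of $\beta$ must be given by
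\[
\hat\beta\Big(\sum a_{\xi,i}\psi^\xi_i\Big)=\sum a_{\xi,i}\,\beta(\psi_i^\xi),
\]
and this formula defines an equivariant linear bijection extending $\beta$. By the first paragraph, $\hat\beta(axb)=a\beta(x)b$ for $a,b\in\Rg(M)$ and $x\in\Fg_1|_O$. Since $(a\psi_i)(b\chi_j)=a\rho_\psi(b)\psi_i\chi_j$ and $(a\psi_i)^*=\psi_i^*a^*$, the map $\hat\beta$ preserves products and adjoints.
\end{proof}

\subsection{Distal localization}

A deformation blurs supports by $\delta$, so it is not evident that it preserves field systems. The next result shows that the lost precision can always be recovered.

\begin{proposition}\label{prop:distal}
Let $\Fg$ be an extension of $\Rg(M)$, and let $\Sigma$ be a Cauchy surface. Suppose that for each $\xi$ there are two multiplets of type $\xi$ whose supports on $\Sigma$ lie in disjoint closed discs. Then $\Fg$ is a field system.
\end{proposition}

\begin{proof}
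Let $\psi,\psi'$ be the two multiplets and $A,A'$ the closed discs. We first construct a multiplet of the same type whose support on $\Sigma$ lies in a given disc $S\subset\Sigma$.

Pick $y_0\in S$. Exchanging the multiplets if necessary, suppose $y_0\notin A$. Choose a disc $B\supset A$ whose closure misses $A'\cup\{y_0\}$. The complement of a closed disc in $\Sigma$ is connected, so there is a compactly supported diffeomorphism $f$ of $\Sigma$ that is the identity near $\overline B$ and satisfies $f(A')\subset S$.

Write $\psi'_i=u\psi_i$ as in Remark~\ref{rem:expand}, so that $\sigma_\Sigma(u)\subset A\cup A'$. Apply Lemma~\ref{lem:deform} with $M_1=M_2=M$, using two identifications of $\Sigma$ with $\RR^{n-1}$ that differ by $f$. For small $\delta$ this gives an automorphism $\alpha$ of $\Rg(M)$ that fixes $R(B)$ pointwise. By Lemma~\ref{lem:support}(c), we may also suppose that $\sigma_\Sigma(\alpha(u))\subset B\cup S$. Then
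\[
\chi_i=\alpha(u)\psi_i
\]
is a multiplet with $\sigma_\Sigma(\chi)\subset B\cup S$.

Let $T$ be a disc with $\overline T\subset B$, and let $b\in R(T)$. The support of $\rho_\psi(b)$ on $\Sigma$ lies in $A\cup\overline T$, so $\rho_\psi(b)\in R(B)$ by Lemma~\ref{lem:support}(d). As $\psi'$ commutes with $b$, we have $u\rho_\psi(b)=bu$. Applying $\alpha$ gives $\alpha(u)\rho_\psi(b)=b\,\alpha(u)$, that is, $\chi_ib=b\chi_i$. So $\chi$ has no support in $B$, and $\sigma_\Sigma(\chi)\subset S$.

Now write $M=\RR\times\Sigma$, and call $t$ \emph{good} if the hypothesis holds on $\Sigma_t$. Fix disjoint closed discs $A_1,A_2\subset\Sigma$, and discs $S_i$ with closures in their interiors. The speed of light is bounded on compact sets, so every $t_*$ has a neighbourhood such that
\[
J(\{t\}\times\overline{S_i})\cap\Sigma_{t'}\subset\{t'\}\times A_i
\]
for all $t,t'$ in it (compare~\cite[\S2.2]{Few}). If one such $t$ is good, the first part gives multiplets supported in $\{t\}\times S_i$. By Lemma~\ref{lem:support}(b), every such $t'$ is then good. The good times thus form an open and closed set containing $0$, so all times are good. Finally, every nonempty open subset of $M$ contains a disc in some leaf.
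\end{proof}

\begin{theorem}\label{thm:equiv}
For every region $O$ of an elementary spacetime $M$, restriction is an equivalence between the groupoids of field systems on $M$ and on $O$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:rigid}, it remains to show that a field system $\Fg$ on $O$ is isomorphic to a restriction. We do this by inflating $O$ to $M$ while keeping a core fixed.

Take a closed disc in a Cauchy surface $\Sigma_O$ of $O$, and extend it to a Cauchy surface $\Sigma$ of $M$. Identify both surfaces with $\RR^{n-1}$, using the same parametrization of the disc by $\overline{B(1)}$. Lemma~\ref{lem:deform}, with $\delta=1/8$, gives an isomorphism $\nu:\Rg(O)\to\Rg(M)$ that agrees with the inclusion on $R(B(1/2))$. Let $\Fg'$ be $\Fg$ regarded as an extension of $\Rg(M)$ by means of $\nu$.

Multiplets supported in two distant balls of $\Sigma_O$ have supports in disjoint balls of $\Sigma$, by Lemma~\ref{lem:support}(c). So $\Fg'$ is a field system, by Proposition~\ref{prop:distal}. Similarly, a multiplet supported in $B(1/4)\subset\Sigma_O$ is supported in $B(1/2)\subset\Sigma$. By Remark~\ref{rem:expand}, $\Fg$ and $\Fg'$ have the same restriction to the domain of dependence of $B(1/2)$ in $O$. Lemma~\ref{lem:rigid}, applied on $O$, gives $\Fg'|_O\cong\Fg$.
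\end{proof}

Call a field system \emph{admissible} if it is related to $\Fg_0$ by a finite chain of isomorphisms, isometries of spacetimes, and restrictions taken in either direction.

\begin{lemma}\label{lem:adm}
An admissible field system has automorphism group $Z$, and its restrictions to causally disjoint regions obey the normal commutation relations.
\end{lemma}

\begin{proof}
An automorphism of $\Fg_0$ maps a multiplet $\psi$ to $u\psi$, where $u$ commutes with the range of $\rho_\psi$. By irreducibility, $u$ is a scalar $\lambda_\xi$ depending only on the type. Multiplicativity gives $\lambda_\zeta=\lambda_\xi\lambda_{\xi'}$ whenever $\zeta\subset\xi\otimes\xi'$. By Tannaka--Krein duality these scalars represent a unique element of $Z$. Since $Z$ acts on every field system compatibly with restriction, Theorem~\ref{thm:equiv} gives the first claim.

Let $O_1,O_2$ be causally disjoint regions. By Lemma~\ref{lem:support}(a), $\Fg|_{O_1}$ commutes with $\Rg(O_2)$, and likewise with the indices exchanged. By~\eqref{eq:expand}, the normal commutation relations for $(O_1,O_2)$ hold if they hold for one choice of multiplets in each region. They therefore hold for $(O_1,O_2)$ if and only if they hold for any one pair of subregions.

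Their validity is thus a locally constant function on the open set $\{(p,q):q\notin J(p)\}\subset M\times M$. This set is connected: its fibre over $p$ is $D(\Sigma\setminus\{p\})$, for a Cauchy surface $\Sigma$ through $p$, and this is connected. So the relations hold for a field system if and only if they hold for one of its restrictions. They hold for $\Fg_0$ by Theorem~\ref{thm:DR}.
\end{proof}

\subsection{Comparison of metrics and charts}\label{sec:compare}

Theorem~\ref{thm:equiv} and Lemma~\ref{lem:adm} leave an ambiguity in $Z$ each time two field systems are compared. To remove it we shall use auxiliary metrics that need not be globally hyperbolic.

Let $X$ be any oriented, time-oriented Lorentzian $n$-manifold. A \emph{patch} is an open subset that is an elementary spacetime in its own right. A point common to two patches has a neighbourhood that is a region in both. So germs of field systems, and of their isomorphisms, are defined at each point. By Theorem~\ref{thm:equiv}, taking germs at any point of a patch is an equivalence of groupoids.

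A \emph{field structure} on $X$ consists of the following data:
\begin{itemize}
\item an open cover $(U_i)$, and an admissible field system on a patch containing each $U_i$;
\item germs of isomorphisms between these systems at the points of $U_i\cap U_j$, which are locally constant and obey the cocycle condition.
\end{itemize}
Here ``locally constant'' means induced near each point by a single isomorphism. Field structures pull back under local isometries, which are always taken to preserve both orientations.

We use one observation repeatedly. Suppose $X$ is connected and two field structures have isomorphic germs at one point. Then the germs of isomorphisms between them form a covering space of $X$ with structure group $Z$, taken with the discrete topology. Thus a germ of an isomorphism continues uniquely along paths, and it extends to all of $X$ if $X$ is simply connected.

A time-oriented Lorentzian metric on $\RR^n$ is \emph{capped} if it agrees with $\eta$ outside a compact set. Agreement of metrics always includes the time-orientation.

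\begin{lemma}\label{lem:patch}
Let $A\subset\RR^n$ be a finite union of points and properly embedded smooth arcs and $2$-spheres. Suppose a time-oriented Lorentzian metric is given near $A$ and equals $\eta$ outside a compact set. Then it agrees near $A$ with a capped metric.
\end{lemma}

\begin{proof}
Extend the metric by $\eta$ outside a large ball. Choose a future timelike vector field for it, equal to $\partial_0$ far away. After shrinking the neighbourhood of $A$, extend this field to $\RR^n$ with finitely many nondegenerate zeros. Their indices sum to zero. As $A$ has codimension at least two, the zeros can be enclosed in a closed $n$-disc in the ball that misses $A$. By Hopf's degree theorem they can be removed by a change inside that disc.

Let $T$ be the resulting nowhere vanishing field. A metric for which $T$ is timelike is uniquely of the form $\theta\otimes\theta-h$, where $\theta(T)>0$ and $h$ is positive semidefinite with kernel spanned by $T$. The pairs $(\theta,h)$ form a convex set, so a partition of unity completes the construction.
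\end{proof}

\begin{lemma}\label{lem:normalized}
For each capped metric $\gamma$ there is a field structure $F^\gamma$ on $(\RR^n,\gamma)$ together with an identification with $\Fg_0$ near infinity. This pair is unique up to a unique isomorphism.
\end{lemma}

\begin{proof}
By Theorem~\ref{thm:equiv}, the isomorphism classes of germs of admissible field systems form a covering space of $\RR^n$, which must be trivial. Select the sheet that contains the class of $\Fg_0$ near infinity. Take a good cover by subsets of patches, field systems representing this sheet, and isomorphisms on the overlaps. The failure of the cocycle condition is a \v Cech $2$-cocycle with values in $Z$. As $H^2(\RR^n;Z)=0$, the isomorphisms can be corrected to give a field structure. The exterior of a ball is simply connected, so an identification with $\Fg_0$ exists there. Uniqueness holds because $\RR^n$ is simply connected.
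\end{proof}

For capped metrics $\gamma,\gamma'$, let $W(\gamma,\gamma')$ be the unbounded component of the interior of the set on which they agree.

\begin{lemma}\label{lem:continue}
The identification near infinity extends to an isomorphism $i_{\gamma'\gamma}:F^\gamma\to F^{\gamma'}$ over all of $W(\gamma,\gamma')$.
\end{lemma}

\begin{proof}
We must show that continuation around a loop $\ell$ in $W(\gamma,\gamma')$ has no monodromy. We may take $\ell$ to be an embedded circle. Since $n\ge4$ it is unknotted, so it is the equator of an embedded $2$-sphere with hemispheres $H$ and $H'$. Join $\ell$ to infinity by an arc $r$ in $W(\gamma,\gamma')$ that meets the sphere only at its initial point.

Lemma~\ref{lem:patch} gives a capped metric $\gamma''$ equal to $\gamma$ near $H\cup r$ and to $\gamma'$ near $H'\cup r$. Both sets are simply connected. So the identifications near infinity continue to isomorphisms $F^\gamma\to F^{\gamma''}$ along $H\cup r$ and $F^{\gamma''}\to F^{\gamma'}$ along $H'\cup r$. Their composite is a single-valued isomorphism along $\ell$.
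\end{proof}

Now let finitely many capped metrics $\gamma_a$ have the same germ at a point $x$. A \emph{bridge} for them is a capped metric $\beta$ with $x\in W(\gamma_a,\beta)$ for every $a$. Bridges exist: choose distinct rays from $x$, and use Lemma~\ref{lem:patch} to make $\beta$ agree with $\gamma_a$ near the $a$th ray.

\begin{lemma}\label{lem:bridge}
Let $\gamma,\gamma'$ have the same germ at $x$. The germ at $x$ of
\[
c_{\gamma'\gamma}=i_{\gamma'\beta}\circ i_{\beta\gamma}
\]
is independent of the bridge $\beta$. These germs are transitive and locally constant in $x$, and $c_{\gamma'\gamma}=i_{\gamma'\gamma}$ if $x\in W(\gamma,\gamma')$.
\end{lemma}

\begin{proof}
If three metrics agree near an arc from $x$ to infinity, their isomorphisms $i$ compose transitively at $x$, since all are obtained by continuation along that arc.

Let $\beta_1,\beta_2$ be two bridges. Choose an arc from $x$ to infinity in each of the four sets $W(\gamma,\beta_b)$ and $W(\gamma',\beta_b)$, $b=1,2$. By general position, the arcs may be taken to meet only at $x$. Let $\beta$ be a capped metric that agrees near each arc with the two metrics that coincide there. At $x$ we have
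\[
i_{\gamma'\beta_b}\,i_{\beta_b\gamma}=(i_{\gamma'\beta}\,i_{\beta\beta_b})(i_{\beta_b\beta}\,i_{\beta\gamma})=i_{\gamma'\beta}\,i_{\beta\gamma}\qquad(b=1,2).
\]
This proves independence. Transitivity follows by using a common bridge for three metrics. A bridge at $x$ is also a bridge at nearby points, which gives local constancy. Finally, if $x\in W(\gamma,\gamma')$ then $\gamma$ is itself a bridge.
\end{proof}

Let $j$ be the germ of an orientation-preserving chart of $X$ at $p$. By Lemma~\ref{lem:patch}, $j$ is an isometry into $(\RR^n,\gamma)$ for some capped $\gamma$. Lemma~\ref{lem:bridge} canonically identifies the germs $j^*F^\gamma$ for all such $\gamma$. We denote the resulting germ at $p$ by $F^j$.

A compactly supported diffeomorphism $\Theta$ of $\RR^n$ is an isometry from $\gamma$ to $\Theta_*\gamma$. By Lemma~\ref{lem:normalized}, there is a unique isomorphism $F^\gamma\to\Theta^*F^{\Theta_*\gamma}$ that is the identity near infinity. These isomorphisms intertwine the maps $i$, and hence the maps $c$. They therefore define isomorphisms
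\[
\kappa(\Theta):F^j\to F^{\Theta\circ j},\qquad \kappa(\Theta'\Theta)=\kappa(\Theta')\kappa(\Theta).
\]

If $X$ has a spin structure, a \emph{spin chart} at $p$ is a germ $j$ as above together with a lift to the spin structures. Here $\RR^n$ carries its standard spin structure.

\begin{proposition}\label{prop:natural}
Every oriented, time-oriented Lorentzian spin manifold $X$ has a canonical field structure $F_X$. A local isometry $\phi:X\to X'$ with a spin lift induces an isomorphism $F_X\to\phi^*F_{X'}$, compatibly with composition.
\end{proposition}

\begin{proof}
Put $x=j(p)$. Suppose first that $\Theta$ is supported in a closed ball not containing $x$. Outside that ball, the isomorphism induced by $\Theta$ continues the identification at infinity, so it equals $i_{\Theta_*\gamma,\gamma}$. Hence $\kappa(\Theta)$ is the identity of $F^j$.

Next, suppose $\Theta$ is isotopic to the identity through diffeomorphisms supported in a compact subset of $\RR^n\setminus\{x\}$. By the fragmentation lemma~\cite[Ch.~2]{Ban}, it is a finite product of diffeomorphisms supported in balls missing $x$. Thus
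\begin{equation}\label{eq:kappa}
\kappa(\Theta)=1\quad\text{for every such }\Theta .
\end{equation}

Let $j_t$ be a smooth path of charts near $p$. By isotopy extension~\cite[Ch.~8]{Hir}, there is a compactly supported isotopy $\Theta_t$ with $\Theta_0=\mathrm{id}$ and $\Theta_t\circ j_0=j_t$ near $p$. The isomorphism $\kappa(\Theta_1):F^{j_0}\to F^{j_1}$ is independent of this choice, by~\eqref{eq:kappa} applied to the isotopy $\Theta_t'^{-1}\Theta_t$. It also depends only on the homotopy class of the path with fixed endpoints. Indeed, a homotopy extends to a smooth family $\Theta_{s,t}$, and~\eqref{eq:kappa} applies to the isotopy $s\mapsto\Theta_{0,1}^{-1}\Theta_{s,1}$.

Chart germs with the same differential at $p$ can be interpolated linearly, and this works for compact families. So homotopy classes of paths of charts correspond to homotopy classes of paths of oriented frames at $p$. The fibre of the spin structure is connected and simply connected. Hence any two spin charts at $p$ are joined by exactly one homotopy class of paths of spin charts. We obtain a transitive system of isomorphisms between the germs $F^j$, as $j$ ranges over spin charts at $p$.

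For two spin charts defined near $p$, the same path, isotopy, capped metrics and bridges serve at all nearby points. The isomorphisms are therefore locally constant, and they glue the local structures $j^*F^\gamma$ into a field structure $F_X$. Finally, composition with $\phi$ takes spin charts of $X'$ to spin charts of $X$ and changes none of the data on $\RR^n$. This gives the last assertion.
\end{proof}

\subsection{The reconstruction theorem}

\begin{definition}
A \emph{field functor} assigns a field system $\Fg(M)$ to each elementary spin spacetime $M$. To each morphism $\phi:M\to N$ it assigns, functorially, a $G$-equivariant isomorphism $\Fg(\phi)$ of $\Fg(M)$ onto $\Fg(N)|_{\phi(M)}$ that extends $\Rg(\phi)$.
\end{definition}

\begin{remark}
This is no more than one would ask of a locally covariant theory of charged fields. Consider any functor of extensions that contain multiplets of all types, with injective equivariant morphisms extending those of $\Rg$. Suppose its fields commute with spacelike separated observables. Then multiplets coming from small regions are localized there, and Remark~\ref{rem:expand} shows that it is a field functor.
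\end{remark}

\begin{theorem}\label{thm:main}
Under the assumptions of Section~\ref{sec:prelim}, there is a field functor $\Fg$ with $\Fg(\MM)\cong\Fg_0$. It has the following properties.
\begin{itemize}
\item[(a)] The group $G$ acts on $\Fg$ by natural automorphisms, and $\Fg^G=\Rg$.
\item[(b)] $\Fg$ has the timeslice property and obeys the normal commutation relations determined by $k$.
\item[(c)] If $\Fg'$ is another field functor, every isomorphism of field systems $\Fg'(\MM)\to\Fg(\MM)$ extends to a unique natural isomorphism $\Fg'\to\Fg$ of field functors.
\end{itemize}
\end{theorem}

\begin{proof}
Let $M$ be an elementary spin spacetime. By Theorem~\ref{thm:equiv}, the germ of $F_M$ at a point extends to a field system $\Fg(M)$. As $M$ is simply connected, the identification of germs extends to an isomorphism between $\Fg(M)$, regarded as a field structure, and $F_M$. Fix this isomorphism for each $M$.

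For a morphism $\phi:M\to N$, Proposition~\ref{prop:natural} then gives an isomorphism between the field structures defined by $\Fg(M)$ and by $\Fg(N)|_{\phi(M)}$. By Lemma~\ref{lem:rigid} and connectedness, it comes from a unique isomorphism $\Fg(\phi)$ of field systems. Uniqueness and Proposition~\ref{prop:natural} give functoriality. Using the identity chart and $\gamma=\eta$, we find $\Fg(\MM)\cong\Fg_0$.

Part (a) holds by construction. The commutation relations follow from Lemma~\ref{lem:adm}. If $\phi$ is Cauchy then $\Rg(\phi)$ is onto, so $\Fg(\phi)$ is onto by~\eqref{eq:expand}. This proves (b).

For (c), use the given isomorphism to identify $\Fg'(\MM)$ with $\Fg_0$. Every elementary spin spacetime is joined to $\MM$ by a chain of morphisms, as in Lemma~\ref{lem:deform}, so all the systems $\Fg'(M)$ are admissible. Evaluating $\Fg'$ on patches gives a field structure $F'_X$ on each Lorentzian spin manifold $X$, naturally in $X$.

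For capped $\gamma$, the structure $F'_{(\RR^n,\gamma)}$ is identified with $\Fg_0$ near infinity, so we may use it as $F^\gamma$. With this choice, uniqueness of continuation shows that $i_{\gamma'\gamma}$ is the isomorphism induced by $\Fg'$ from the identity map of $W(\gamma,\gamma')$. Hence $c_{\gamma'\gamma}$ is also induced by the identity map. Similarly, for a compactly supported isotopy $\Theta_t$ starting at the identity, $\kappa(\Theta_1)$ is induced by the spin lift of $\Theta_1$ that is trivial near infinity. This is the lift obtained by continuity in $t$.

A spin chart $j$ at $p$ therefore induces an isomorphism from the germ of $F'_X$ to $F^j$, and these isomorphisms respect all the identifications used to define $F_X$. They give a natural isomorphism $F'_X\to F_X$, and hence $\Fg'\to\Fg$, extending the given one. Any two such natural isomorphisms agree along every chain of morphisms starting at $\MM$, by Lemma~\ref{lem:rigid}. So they are equal.
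\end{proof}

\subsection{Completions and applications}\label{sec:applications}

\paragraph{Operator algebraic form}
Let $O$ be a relatively compact region in $M$, and represent $\Fg(M)$ as in Definition~\ref{def:ext}. The average $E$ extends to a faithful normal conditional expectation from the weak closure of $\Fg(O)$ onto that of $\Rg(O)$. Consider the GNS representations of the states $\varphi\circ E$, with $\varphi$ normal. Their direct sum is faithful and normal on the weak closure of $\Fg(O)$, and it depends only on the field system.

These weak closures are therefore independent of the representation, and the maps $\Fg(\phi)$ extend to normal isomorphisms between them. The norm closure of their union defines a functor to $C^*$-algebras with injective morphisms. It has the timeslice property and normal commutation relations, and its fixed point algebra is the norm closure of $\Rg(M)$. In Minkowski space it is the quasilocal field algebra of Doplicher and Roberts.

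\paragraph{Poincar\'e covariance}
The automorphisms of $\MM$ as a spin spacetime form the universal cover $\widetilde{\mathcal P}$ of the proper orthochronous Poincar\'e group. Theorem~\ref{thm:main} thus gives an action of $\widetilde{\mathcal P}$ on $\Fg_0$ that commutes with $G$ and extends the action on observables. In particular, by Remark~\ref{rem:expand}, every DHR sector of finite statistics is invariant under Poincar\'e transformations.

This action is the only one with these properties. Two such actions differ by a homomorphism $\widetilde{\mathcal P}\to Z$, by Lemma~\ref{lem:adm}, and $\widetilde{\mathcal P}$ is perfect. No continuity of the action has been assumed or proved.

\paragraph{When spin structures are needed}
The nontrivial deck transformation of the spin structure acts on $\Fg(M)$ as an element $z\in Z$ with $z^2=1$. Deck transformations commute with all morphisms, so $z$ is the same for every $M$. In Minkowski space it is the rotation by $2\pi$.

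If $z=1$, then $\Fg(\phi)$ is independent of the lift of $\phi$, and $\Fg$ descends to elementary spacetimes without spin structure. If $z\ne1$, no such functor extending $\Fg_0$ exists, because its pull-back to spin spacetimes would contradict Theorem~\ref{thm:main}(c).

Suppose the Minkowski fields are Poincar\'e covariant and obey the spin--statistics relation, as for instance in the setting of~\cite{GL}. Then $z=k$, by the uniqueness in the preceding paragraph. In that case spin structures are needed exactly when the theory has Fermi charges.

\section{General spacetimes}\label{sec:general}

Let $M$ be any connected spin spacetime. Each region $O\subset M$ inherits a spin structure, so Theorem~\ref{thm:main} gives a net $O\mapsto\Fg(O)$ with $\Fg(O)^G=\Rg(O)$. These nets are covariant under all morphisms of spin spacetimes. We now show that each representation of the observables coming from $\Sf(M)$ induces one of the fields.

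\begin{theorem}\label{thm:rep}
Let $\omega\in\Sf(M)$, with GNS representation $\pi$ on $\HH$. For every region $O$ there is a Hilbert space $\HH_O$ carrying a faithful representation of $\Fg(O)$ and a unitary representation of $G$ that implements the gauge action. The $G$-invariant subspace is $\HH$, on which $\Rg(O)$ acts by $\pi$.

Inclusions $O\subset O'$ induce a transitive system of unitaries $\HH_O\to\HH_{O'}$. These fix $\HH$ and intertwine the actions of $\Fg(O)$ and $G$. If $M$ is simply connected, the whole net is therefore represented on one Hilbert space, with normal commutation relations.
\end{theorem}

\begin{proof}
By local quasi-equivalence, $\pi$ extends faithfully to each $\Rg(O)$. Let $\HH_O$ be the Hilbert space obtained from the algebraic tensor product $\Fg(O)\otimes\HH$ and the form
\[
\langle x\otimes v,\,y\otimes w\rangle=\langle v,\,\pi(E(x^*y))\,w\rangle .
\]
The map $E$ is completely positive, so this form is positive and left multiplication by $\Fg(O)$ is bounded. The representation is faithful because $E$ and $\pi$ are. The group $G$ acts unitarily on the first factor, and its invariant subspace is $1\otimes\HH$.

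For $O\subset O'$, the natural map $\HH_O\to\HH_{O'}$ is isometric. By the adjoint of~\eqref{eq:expand}, $\Fg(O')$ is spanned by products $xa$ with $x\in\Fg(O)$ and $a\in\Rg(O')$. As $xa\otimes v=x\otimes\pi(a)v$ in $\HH_{O'}$, the map is onto.

The regions form a base of contractible open sets, so the fundamental group of their poset is $\pi_1(M)$~\cite{Ruz}. If this group is trivial, the unitaries identify all the spaces $\HH_O$ consistently.

Finally, let $x_1,x_2$ belong to the algebras of causally disjoint regions $O_1,O_2$. Each $x_i$ comes from the domain of dependence in $O_i$ of a disc $S_i$ with $\overline{S_i}\subset O_i$. The union $\overline{S_1}\cup\overline{S_2}$ is acausal, so it lies in a Cauchy surface of $M$, and there it lies in a single disc $S$. The commutation relations hold in $\Fg(D(S))$.
\end{proof}

When $M$ is not simply connected, Theorem~\ref{thm:rep} gives a unitary net representation in the sense of~\cite{BR2}, with a holonomy action of $\pi_1(M)$ on the charged vectors. We have not shown that this holonomy can be removed by choosing another state.

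\section{Summary}

We have shown that a locally covariant theory of observables, subject to local quasi-equivalence and standard conditions in the Minkowski vacuum, determines a unique locally covariant theory of charged fields on elementary spin spacetimes. Its gauge group and statistics are those found by Doplicher and Roberts in Minkowski space. A deformation that fixes one region while moving another makes charged fields available in arbitrarily small regions. Comparison with flat space at infinity then reduces the gauge ambiguity in transporting them to a single sign, which the spin structure resolves. The construction gives a covariant field net on every spin spacetime. Dimension three, charges of infinite statistics, and charges localized only in spacelike cones are not covered.

\end{document}
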